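\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{codinglemma}[theorem]{Coding lemma}
\newtheorem{lockinglemma}[theorem]{Locking lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\of}{\subseteq}
\newcommand{\restr}{{\upharpoonright}}

\title{Modal graph theory by way of ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins and Wo\l oszyn proved that the modal language of graph theory can specify the size of a graph, from $\aleph_0$ and the continuum up to the first $\beth$-hyper-fixed point, and they determined which graphs obey the maximality principle. We give simpler proofs of both results. A single lemma replaces their succession of graph constructions, one for each cardinal operation: a set that cannot grow can be used to stop a much larger set from growing, because a new point would determine a highly complete ultrafilter. The characterizations of the maximality principle, with and without parameters and for every first-order theory, come from one ultrapower.
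\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a first-order theory $T$ in a language $\Lang$, and regard its models as possible worlds. We write $M\models\Diamond\varphi$ when $\varphi$ holds in some model of $T$ having $M$ as a substructure, and $\Box$ abbreviates $\neg\Diamond\neg$. Following \cite{HW24}, we distinguish two modal languages.
\begin{enumerate}
\item In $\Lang^\Diamond$, connectives, quantifiers and modal operators may be nested freely.
\item In the fragment $\Diamond\Lang$, quantifiers are applied only to first-order formulas.
\end{enumerate}
An isomorphism carries the extensions of one model to those of the other, up to renaming the new elements. Hence isomorphisms preserve modal truth, and we may treat embeddings as inclusions. A model obeys the \emph{maximality principle} for a class of assertions if it satisfies $\Diamond\Box\varphi\to\varphi$ for all $\varphi$ in that class.

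Our main example is the theory of graphs, with adjacency $\sim$ and language $\Lang_\sim$. Substructures are induced subgraphs, and $G_v$ is the set of neighbors of $v$ in $G$. To measure $G_v$, one would like to say that possibly there is a bijection between it and some standard set. The trouble is that an extension supplying the bijection may also enlarge both sets. For this reason, Hamkins and Wo\l oszyn call a cardinal $\kappa$ \emph{stably representable} when some formula $\phi(v,\bar p)$ of $\Lang_\sim^\Diamond$ meets four requirements:
\begin{enumerate}
\item[(S1)] it is satisfiable;
\item[(S2)] $G\models\phi(v,\bar p)$ implies $|G_v|=\kappa$;
\item[(S3)] its truth is determined by the subgraph induced on $v$, $\bar p$ and their neighbors;
\item[(S4)] if $G\of H$ both satisfy $\phi(v,\bar p)$, then $G_v=H_v$.
\end{enumerate}
The following statement collects the results announced in the abstract of \cite{HW24}, in the general forms given in the body of that article.

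\begin{maintheorem}[Hamkins and Wo\l oszyn]\
\begin{enumerate}
\item For finite $k$, the $k$-colorability of a graph is expressible in $\Diamond\Lang_\sim$, as is the existence of a path between two vertices. Connectedness is expressible in $\Lang_\sim^\Diamond$.
\item The cardinal $\aleph_0$ is stably representable. Whenever $\kappa$ is, so are $\kappa^+$, $2^\kappa$, $\aleph_\kappa$, $\beth_\kappa$, the least $\beth$-fixed point above $\kappa$, and the least $\beth$-hyper-fixed point above $\kappa$, meaning the least $\lambda$ which is the $\lambda$th $\beth$-fixed point above $\kappa$.
\item If $\lambda$ is infinite and stably representable, then $\Lang_\sim^\Diamond$ expresses that a graph has size less than, at most, or exactly $\lambda$, and it interprets $\langle H_{\lambda^+},\in\rangle$. In particular, it expresses finiteness, countability, and having size $2^{\aleph_0}$, $\aleph_1$, $\aleph_2$, $\aleph_\omega$, $\beth_\omega$, the first $\beth$-fixed point or the first $\beth$-hyper-fixed point.
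\item A model in $\Mod(T)$ obeys the maximality principle for $\Diamond\Lang$ with parameters exactly when it is existentially closed, and for sentences of $\Diamond\Lang$ exactly when it is existentially closed for sentences. For graphs, these conditions amount respectively to satisfying the theory of the countable random graph and to embedding every finite graph.
\end{enumerate}
\end{maintheorem}

The original argument for (2) and (3) designs graph configurations in turn for finiteness, countability, size at most continuum, size exactly continuum, successor cardinals and power sets. It then assembles transfinite iterations of these configurations, and iterations of the iterations, maintaining stability at each level. We shall use one coding of relations in graphs and one stability argument, lemma~\ref{Lemma.Locking}. No graph is built by transfinite recursion, and the six operations in (2) enter only through their usual set-theoretic definitions. The original argument for (4) amalgamates models by compactness inside an induction on formulas, does so again to verify the maximality principle, and a third time for sentences. We shall take one ultrapower. No result of \cite{HW24} is assumed.

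The idea behind lemma~\ref{Lemma.Locking} is classical. That a new element of an extension induces an ultrafilter underlies the Rabin--Keisler theorem \cite{Rab59,Kei63,Cha65}. Closest to our use of it are the maximal models below the first measurable cardinal described by Baldwin and Shelah \cite[section~3]{BS21}, who learned such an example from Magidor. What we add is a modal formula certifying that a set cannot grow, and the application to stable representation. Coding structures in graphs is also classical \cite[section~5.5]{Hod93}, although here the coding must respect extensions. Related work on extension modalities includes \cite{SS18,PS26,Wol26a,Wol26b}; we know of no proof of the main theorem other than that of \cite{HW24}.

\section{Colorings, paths and codes}

Let us start with statement (1), where small variations on the formulas of \cite{HW24} suffice.

\begin{theorem}\label{Theorem.Paths}
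Colorability with $k$ colors and the relation of being joined by a path are expressible in $\Diamond\Lang_\sim$. Hence connectedness is expressible in $\Lang_\sim^\Diamond$.
\end{theorem}

\begin{proof}
For $k\leq1$ colorability is first-order. For $k\geq 2$, say that possibly there are $c_1,\dots,c_k$ whose neighbor sets are independent and cover the graph. Such a cover yields a coloring. Conversely, given a coloring, add a new path $c_1,\dots,c_k$ and join $c_i$ to the $i$th color class.

For paths, say that necessarily, every set of the form $\{c\}\cup\{u:u\sim c\}$ which contains $x$ and is closed under adjacency contains $y$. This holds if there is a path from $x$ to $y$. If there is none, it is refuted by a new vertex $c$ joined to exactly the component of $x$.
\end{proof}

From now on we should like to work with arbitrary relations. A \emph{vocabulary} is a finite set of relation symbols of positive arity, and structures may be empty. The \emph{relational formulas} are generated from atomic formulas by connectives, quantifiers and operators $\Diamond_{\bar R}$, where $\bar R$ is a finite list of new relation symbols. We declare that $M\models\Diamond_{\bar R}\varphi$ if some extension of $M$, expanded by some interpretation of $\bar R$, satisfies $\varphi$. An empty subscript is omitted. A formula of modal graph theory can be read as a relational formula by restricting its modal operators to extensions in which $\sim$ is a graph relation.

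Two facts follow at once by induction on formulas. First, symbols that do not occur in a formula do not affect its truth, since every extension of a reduct of $M$ is the reduct of an extension of $M$. Second, let $A$ be a unary symbol not occurring in $\varphi$, and let $\varphi^A$ be the result of restricting all quantifiers to $A$. For parameters in $A$, we have $M\models\varphi^A$ if and only if the substructure $M\restr A$, taken in the vocabulary of $\varphi$, satisfies $\varphi$. Indeed, extensions of $M$ induce extensions of $M\restr A$, and up to renaming every extension of $M\restr A$ is induced by its union with $M$, the new elements being placed in $A$.

We now code $\tau$-structures in graphs, for a given vocabulary $\tau$. We use a list $\bar p$ of vertices, called \emph{names}: one name $d$, whose neighbor set $D$ will be the universe, and names $r^+_1,\dots,r^+_n$ and $r^-_1,\dots,r^-_n$ for each $n$-ary $R\in\tau$. A \emph{positive $R$-record} of $\bar x\in D^n$ is a path $u_1,\dots,u_n$ outside $D$ with $r_i^+\sim u_i\sim x_i$ for all $i$. \emph{Negative} records are defined in the same way from the $r_i^-$.
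\[
\begin{tikzpicture}[xscale=1.3,yscale=.7,
  dot/.style={circle,fill,inner sep=1.1pt}]
\foreach \i in {1,2,3}{
 \node[dot,label=above:$r_{\i}^+$] (r\i) at (\i,2) {};
 \node[dot,label=above right:$u_{\i}$] (u\i) at (\i,1) {};
 \node[dot,label=right:$x_{\i}$] (x\i) at (\i,0) {};
 \draw (r\i)--(u\i)--(x\i)--(2,-1);}
\draw[thick] (u1)--(u2)--(u3);
\node[dot,label=below:$d$] at (2,-1) {};
\end{tikzpicture}
\]
Call $(G,\bar p)$ a \emph{$\tau$-code} if the names are distinct and pairwise nonadjacent and, for each $n$-ary $R\in\tau$, every tuple in $D^n$ has $R$-records of exactly one sign. This is a first-order condition. The \emph{coded structure} has universe $D$, and $R$ holds of the tuples with a positive $R$-record.

\begin{codinglemma}\label{Lemma.Coding}
Every structure has a code. For every relational formula $\varphi(\bar x)$ there is a formula $\varphi^\#(\bar x,\bar p)$ of $\Lang_\sim^\Diamond$ such that, whenever $(G,\bar p)$ codes $M$ and $\bar a$ is from $M$,
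\[ M\models\varphi(\bar a)\qquad\text{if and only if}\qquad G\models\varphi^\#(\bar a,\bar p).\]
\end{codinglemma}

\begin{proof}
Let $(G,\bar p)$ be a $\tau$-code of $M$ and let $\tau\of\tau'$. We claim that the structures with a $\tau'$-code $(H,\bar p\bar q)$, where $G\of H$, are exactly the $\tau'$-structures whose reducts extend $M$, up to renaming new elements.

In one direction, a record in $G$ is still a record in $H$, so old tuples keep their signs. In the other, let the reduct of $N$ extend $M$, with the new elements outside $G$. Add these elements to $G$ as neighbors of $d$, and add new names $\bar q$. For each $R\in\tau'$ and each tuple from $N$ that lacks an $R$-record, add a fresh path with just the edges needed to make it a record of the correct sign. We must check that no unintended record appears in the resulting graph $H$. A record avoids $D$, and it avoids the names because they are pairwise nonadjacent. Being connected, it therefore lies either in $G$ or in a single fresh path. In the first case its vertices have no new neighbors, so it was already a record in $G$. In the second case each of its vertices is adjacent to just one name and one element of $D$, so it is the intended record. This proves the claim. Applying the claim to the one-vertex code of the empty set shows that every structure has a code.

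Now translate $R(\bar x)$ as ``$\bar x$ has a positive $R$-record,'' keep equality and the connectives, restrict quantifiers to the neighbors of $d$, and put
\[(\Diamond_{\bar R}\varphi)^\#\ =\ \Diamond\exists\bar q\,\bigl(\text{$\bar p\bar q$ are the names of a $(\tau\cup\bar R)$-code}\ \wedge\ \varphi^\#\bigr).\]
The equivalence follows by induction, the modal step being the claim.
\end{proof}

\section{The expressive power of a lock}

A relational formula $\theta$ \emph{locks} a unary predicate $X$ if $X^M=X^N$ whenever $M\of N$ both satisfy $\theta$. We allow $\theta$ to have parameters, which are held fixed in passing to extensions and are usually not displayed. If moreover $\theta$ is satisfiable and $|X^M|=\kappa$ in all its models, then it is a \emph{lock for $\kappa$}.

For example, $\aleph_0$ has a lock. Using theorem~\ref{Theorem.Paths}, say that $X$ is the whole universe and that $\sim$ makes it a connected graph in which the parameter $o$ has degree $1$ and all other vertices have degree $2$. The models are the infinite rays starting at $o$, and none of these properly extends another.

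\begin{lemma}\label{Lemma.Stable}
A cardinal has a lock if and only if it is stably representable.
\end{lemma}

\begin{proof}
A stable representation $\phi$ gives the lock ``$\sim$ is a graph relation, $\phi(v,\bar p)$ holds, and $X$ is the neighbor set of $v$.'' Conversely, given a lock $\theta(\bar a)$, let $\phi(v,\bar p,\bar a)$ say that $\bar p$ names a code of a structure $M$ containing $\bar a$, that $\theta^\#(\bar a,\bar p)$ holds, and that the neighbor set of $v$ is $X^M$. The coding lemma gives (S2) and (S4). It also gives (S3), because $D$ and all records consist of neighbors of names. For (S1), code a model $M$ of $\theta$ and add a vertex $v$ joined to exactly $X^M$. Being adjacent to no name, $v$ does not disturb the code.
\end{proof}

Once a set is locked, possibility acts on it as a second-order quantifier.

\begin{lemma}\label{Lemma.Second-order}
Suppose that $\theta$ locks $X$. For every second-order formula $\sigma$ there is a relational formula $\sigma^*$ such that, for $M\models\theta$ and parameters in $X^M$,
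\[M\models\sigma^*\qquad\text{if and only if}\qquad M\restr X\models\sigma.\]
\end{lemma}

\begin{proof}
Restrict first-order quantifiers to $X$, and let $(\exists R\,\rho)^*$ be $\Diamond_R(\theta\wedge\rho^*)$. If $N$ witnesses this possibility, then $X^N=X^M$, so $N\restr X$ is merely an expansion of $M\restr X$ by a relation $R$. Every such expansion arises in this way, with no elements added at all. The lemma follows by induction.
\end{proof}

This already yields the general assertion in statement (3) of the main theorem.

\begin{theorem}\label{Theorem.Size}
Suppose that the infinite cardinal $\lambda$ has a lock. Then $\Lang_\sim^\Diamond$ expresses that the size of the graph, or the degree of a vertex, is less than, at most, or exactly $\lambda$. Furthermore, modal graph theory interprets $\langle H_{\lambda^+},\in\rangle$.
\end{theorem}

\begin{proof}
Let the lock be $\theta(\bar a)$, with vocabulary $\tau$ and locked predicate $X$. Let $Z$ be a new unary symbol, and let the second-order sentence $\sigma$ say that the universe does not inject into $Z$. The sentence
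\[s\ =\ \Diamond_Z\bigl(\forall z\,Z(z)\ \wedge\ \Diamond_\tau\exists\bar a\,(\theta\wedge Z\of X\wedge\sigma^*)\bigr)\]
holds in a bare set $D$ exactly when $|D|<\lambda$. Indeed, the final witness has $D\of Z$ and $|Z|<|X|=\lambda$. Conversely, if $|D|<\lambda$, we may keep $Z=D$ and use a copy of a model of $\theta$ with $D\of X$.

Every vertex $d$ names a code of the bare set $G_d$, so $s^\#(d)$ says that $d$ has degree less than $\lambda$. As $\lambda$ is infinite,
\[|G|<\lambda\qquad\text{if and only if}\qquad G\models\Diamond\exists d\,\bigl(\forall x\,(x=d\vee x\sim d)\wedge s^\#(d)\bigr).\]
Deleting $\sigma^*$ gives ``at most $\lambda$,'' and the two together give ``exactly $\lambda$.''

For the last assertion, recall the usual interpretation of $H_{\lambda^+}$ in second-order logic over a set $X$ of size $\lambda$. A triple $(B,E,b)$, with $b\in B\of X$ and $E$ well-founded and extensional on $B$, represents the image of $b$ under the Mostowski collapse. The sets represented are precisely those in $H_{\lambda^+}$. Two triples represent the same set when some isomorphism between predecessor-closed parts matches their distinguished points, and the members of the set represented by $(B,E,b)$ are represented by the $(B,E,c)$ with $c\mathrel Eb$. All this is second-order, so lemmas~\ref{Lemma.Second-order} and~\ref{Lemma.Coding} carry it into modal graph theory. In particular, a set-theoretic sentence with second-order translation $\rho$ is true in $H_{\lambda^+}$ if and only if any given graph satisfies ``possibly there is a code of a model of $\exists\bar a\,(\theta\wedge\rho^*)$.''
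\end{proof}

When $\lambda=\beth_\lambda$, this also interprets $V_\lambda$, which is then the definable part $H_\lambda$ of $H_{\lambda^+}$.

\section{Locking a large set with a small one}

It remains to produce locks. We need a textbook fact, due to Ulam and Tarski \cite[chapter~10]{Jec03}, and we recall its proof.

\begin{lemma}\label{Lemma.Ulam}
Let $\kappa$ be infinite, and let $U$ be a nonprincipal ultrafilter on $W$ containing a piece of every partition of $W$ into at most $\kappa$ pieces. Then there is a measurable, strongly inaccessible cardinal $\mu$ with $\kappa<\mu\leq|W|$.
\end{lemma}

\begin{proof}
Call the sets outside $U$ null, and fix a partition of $W$ into the least possible number $\mu$ of null sets. Then $\kappa<\mu\leq|W|$, and unions of fewer than $\mu$ null sets are null. So $U$ induces a nonprincipal $\mu$-complete ultrafilter on the set of pieces, which is to say that $\mu$ is measurable. It is regular, since otherwise we could merge the pieces into fewer than $\mu$ null sets. Finally, suppose that $\nu<\mu\leq2^\nu$, and label the pieces by distinct binary $\nu$-sequences. At each coordinate, one of the two digits occurs only on a null set. The points outside these $\nu$ null sets all lie in one piece, which makes $W$ null, a contradiction.
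\end{proof}

The next lemma is the heart of the proof.

\begin{lockinglemma}\label{Lemma.Locking}
Suppose that the infinite cardinal $\kappa$ has a lock. Then there is a formula $\theta$, with unary predicates $K$ and $X$, such that:
\begin{enumerate}
\item $\theta$ locks $X$, and all its models have $K\of X$ and $|K|=\kappa$;
\item if $W\supseteq\kappa$ and there is no measurable cardinal in the interval $(\kappa,|W|]$, then $\theta$ has a model with $K=\kappa$ and $X=W$.
\end{enumerate}
\end{lockinglemma}

\begin{proof}
Let $\alpha$ be a lock for $\kappa$, with locked predicate $K$. Take new symbols $A,X,F,S$ (unary), $I$ (ternary) and $R$ (seven-place). Let $\theta_0$ assert the following.
\begin{itemize}
\item The parameters of $\alpha$ lie in $A$, the formula $\alpha^A$ holds, and $K\of A\cap X$.
\item For each $f\in F$, the relation $I(f,x,k)$ defines a function from $X$ to $K$, written $f(x)=k$.
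\item $R(f_1,f_2,f_3,k_1,k_2,k_3,y)$ holds exactly when some $x\in X$ other than $y$ satisfies $I(f_i,x,k_i)$ for $i=1,2,3$.
\end{itemize}
By the first clause, $\theta_0$ locks $K$ and implies $|K|=\kappa$. The last clause is the familiar device of making a formula absolute by naming it. Note that $\theta_0$ does not mention $S$. Put
\[\theta\ =\ \theta_0\wedge\Box(\theta_0\to X\cap S=\varnothing).\]
If a model of $\theta$ had an extension satisfying $\theta_0$ with a new point in $X$, we could place that point in $S$ and violate the second conjunct. This proves (1).

For (2), let $A$ carry a model of $\alpha$ with $K=\kappa$, let $X=W$, let $F$ index \emph{all} functions from $W$ to $\kappa$, define $I$ and $R$ accordingly, and leave $S$ empty. This gives a model $M$ of $\theta_0$ on $A\cup X\cup F$. It satisfies $\theta$ provided that no extension $N\models\theta_0$ has a new point $z$ in $X$. Suppose there were such a point. Since $K$ is locked, the value $f(z)$ lies in $\kappa$ for every $f\in F^M$. Consider the fibers
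\[B_f=\{x\in W: f(x)=f(z)\},\qquad U=\{B_f:f\in F^M\}.\]
For $f,g,h\in F^M$ and $y\in W$, the point $z$ witnesses $R(f,g,h,f(z),g(z),h(z),y)$ in $N$. All seven arguments lie in $M$, so the relation holds there too. That is,
\begin{equation}\tag{$*$} B_f\cap B_g\cap B_h\not\of\{y\}.\end{equation}
Every partition of $W$ into at most $\kappa$ pieces consists of the nonempty fibers of some $f$, and so has a piece $B_f$ in $U$. In particular, $U$ contains each subset of $W$ or its complement. If $B_f\cap B_g\of C\of W$, then $(*)$ excludes $W\setminus C$ from $U$, and hence $C\in U$. It also excludes the empty set and all singletons. Thus $U$ is a nonprincipal ultrafilter, and lemma~\ref{Lemma.Ulam} contradicts the hypothesis on $W$.
\end{proof}

We can now lock an initial segment of the set-theoretic universe and read off the desired cardinal inside it. Call a transitive set \emph{full} if it is closed under pairing, union and power set, as is $V_\delta$ for limit $\delta$. By the Mostowski collapse, being isomorphic to a full set is a second-order property of a binary relation $E$. Namely, $E$ must be well-founded and extensional and satisfy the pairing, union and power set axioms, and every subset of the predecessors of a point must itself be the set of predecessors of a point.

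A full set contains all subsets of its members and all functions between its members, so it recognizes cardinals correctly. Say that $\lambda$ is \emph{absolutely definable from $\kappa$} if there is a first-order formula $\psi$ such that, for every full $W$ and $l\in W$ with $\kappa\in W$, we have $W\models\psi(\kappa,l)$ exactly when $l=\lambda$.

\begin{theorem}\label{Theorem.Definable}
Locks pass to definable cardinals. Specifically, suppose that the infinite cardinal $\kappa$ has a lock, that the cardinal $\lambda\geq\kappa$ is absolutely definable from $\kappa$, and that $(\kappa,\lambda]$ contains no measurable cardinal. Then $\lambda$ has a lock.
\end{theorem}

\begin{proof}
Take $\theta$ from the locking lemma, and new symbols $E$ (binary) and $Y$ (unary). Let $\sigma$ be the second-order statement that $(X,E)$ is isomorphic to a full set, and that $K$ and $Y$ are the predecessor sets of points $k$ and $l$ for which $(X,E)$ satisfies ``$k$ is a cardinal and $\psi(k,l)$.'' The formula
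\[\theta\wedge\sigma^*\wedge Y\of X\]
locks $X$, and therefore $Y$. In any of its models, $k$ collapses to $\kappa$, since $|K|=\kappa$. So $l$ collapses to $\lambda$, and $|Y|=\lambda$. Finally, a measurable cardinal above $\lambda$ is inaccessible and hence exceeds $|V_{\lambda+\omega}|$. The locking lemma therefore provides a model with $X=V_{\lambda+\omega}$ and $K=\kappa$, in which we let $E$ be membership and $Y=\lambda$.
\end{proof}

\begin{corollary}\label{Corollary.Closure}
The stably representable cardinals include $\aleph_0$ and are closed under the six operations in statement \textup{(2)} of the main theorem.
\end{corollary}

\begin{proof}
By lemma~\ref{Lemma.Stable} we may argue with locks, and we have seen a lock for $\aleph_0$. Let $\kappa$ be an infinite cardinal with a lock. We verify the hypotheses of theorem~\ref{Theorem.Definable} for the six resulting cardinals.

Their ordinary definitions are absolute for full sets, because to recognize the value $l$ one need only consult ordinals up to $l+1$, their power sets, and functions between these. In detail, $l=\nu^+$ and $l=2^\nu$ are statements about bijections. Next, $l=\aleph_\beta$ and $l=\beth_\beta$ say that some function from $\beta+1$ to $l+1$ obeys the relevant recursion and ends at $l$. The last two cardinals are the least $l>\kappa$ with $l=\beth_l$, and the least such $l$ admitting an increasing bijection onto the $\beth$-fixed points in $(\kappa,l)$.

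All six lie below any inaccessible $\mu>\kappa$, and hence below any measurable above $\kappa$. Indeed, $\mu$ is closed under the first four operations. Moreover, a normal function from $\mu$ to $\mu$ has a closed unbounded set of fixed points. Apply this first to $\beth$ and then to the enumeration of its fixed points above $\kappa$.

Finally, suppose that $\kappa$ is finite. Each resulting cardinal is then either finite, and has a first-order lock, or is reached from $\aleph_0$ by finitely many of the operations.
\end{proof}

Together with lemma~\ref{Lemma.Stable} and theorem~\ref{Theorem.Size}, this proves statements (2) and (3).

\section{Maximality principle}

Let us return to $\Mod(T)$ for an arbitrary first-order theory $T$. We treat one tuple of parameters at a time, so that sentences are just the case of the empty tuple.

\begin{theorem}\label{Theorem.MP}
For a model $M$ of $T$ and a finite tuple $\bar a$ from $M$, the following are equivalent.
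\begin{enumerate}
\item $M\models\Diamond\Box\varphi(\bar a)\to\varphi(\bar a)$ for all $\varphi\in\Diamond\Lang$.
\item The same holds for all $\varphi\in\Lang$.
\item The same holds for all existential $\varphi\in\Lang$.
\item Every existential formula true of $\bar a$ in some extension of $M$ in $\Mod(T)$ is true of $\bar a$ in $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2) and (2) implies (3). Since existential formulas persist to extensions, (3) implies (4).

For the remaining implication, observe first that every model $N$ of $T$ agrees with each ultrapower $N^U\supseteq N$ on all $\Diamond\Lang$ assertions with parameters in $N$. We argue by induction, for all $N$ at once. The first-order case is \L o\'s's theorem, and connectives are trivial. If $N^U\models\Diamond\psi$, then $N\models\Diamond\psi$ because $N\of N^U$. If $N\of H\models\psi$, then $N^U\of H^U\models\psi$ by the induction hypothesis, so $N^U\models\Diamond\psi$.

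Now assume (4), and suppose that $M\of H\models\Box\varphi(\bar a)$ with $\varphi\in\Diamond\Lang$. For each finite set $\delta$ of atomic and negated atomic truths about elements of $H$, statement (4) provides a map $f_\delta:H\to M$ fixing $\bar a$ and preserving $\delta$. (Elements not mentioned in $\delta$ or $\bar a$ may be sent anywhere; by (4), $M$ is nonempty if $H$ is.) Let $U$ be an ultrafilter on the set of these $\delta$ containing every cone $\{\delta:\delta\supseteq\delta_0\}$. Then
\[h\ \longmapsto\ [\delta\mapsto f_\delta(h)]_U\]
embeds $H$ in $M^U$ and fixes $\bar a$. Hence $M^U\models\varphi(\bar a)$, and so $M\models\varphi(\bar a)$.
\end{proof}

The observation on ultrapowers is a special case of the key lemma of \cite{HW24}; the saving is that this case requires no amalgamation and is all that one needs. The embedding is the standard one from the ultraproduct proof of compactness \cite{FMS62}.

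Condition (4) for all tuples is the definition of existential closure, and for the empty tuple it is the definition of existential closure for sentences. So the next corollary completes the proof of the main theorem.

\begin{corollary}
A graph obeys the maximality principle for $\Diamond\Lang_\sim$ with parameters exactly when it is a model of the theory of the countable random graph. It obeys the principle for sentences of $\Diamond\Lang_\sim$ exactly when it embeds every finite graph.
\end{corollary}

\begin{proof}
The theory of the random graph is axiomatized by the assertions that for all disjoint finite sets $A$ and $B$, some vertex outside $A\cup B$ is adjacent to everything in $A$ and nothing in $B$. For fixed $A$ and $B$ this is a possibly necessary assertion with a single existential quantifier, so it follows from the maximality principle even for such assertions. Conversely, these axioms let us copy any finitely many vertices of an extension back into the graph over $\bar a$, one at a time, which gives condition (4).

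For sentences, note that every finite graph embeds in some extension of the given graph, that containing a copy of it is an existential sentence, and that any true existential sentence is witnessed in a finite induced subgraph. Thus condition (4) for the empty tuple says precisely that all finite graphs embed.
\end{proof}

\section{Set-theoretic remarks}

All the arguments take place in ZFC. The truth of any one modal formula is definable there, and assertions about all modal formulas are to be read as schemes.

No large cardinal is assumed to exist or to fail to exist. Measurable cardinals only mark the place where the locking lemma stops applying, and the cardinals of the main theorem are reached before that place. The method in fact goes further than we have needed. For instance, if there is an inaccessible cardinal, then the least one is absolutely definable and is smaller than every measurable cardinal \cite[chapter~10]{Jec03}. By theorems~\ref{Theorem.Definable} and~\ref{Theorem.Size}, a single sentence of modal graph theory then holds in exactly the graphs of that size.

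\begin{thebibliography}{Wo\l26b}

\bibitem[BS21]{BS21} J.~T. Baldwin and S.~Shelah, \emph{Hanf numbers for extendibility and related phenomena}, 2021. arXiv:2111.01704.

\bibitem[Cha65]{Cha65} C.~C. Chang, \emph{A simple proof of the Rabin--Keisler theorem}, Bull. Amer. Math. Soc. \textbf{71} (1965), 642--643.

\bibitem[FMS62]{FMS62} T.~Frayne, A.~C. Morel and D.~S. Scott, \emph{Reduced direct products}, Fund. Math. \textbf{51} (1962), 195--228.

\bibitem[Hod93]{Hod93} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem[HW24]{HW24} J.~D. Hamkins and W.~A. Wo\l oszyn, \emph{Modal model theory}, Notre Dame J. Form. Log. \textbf{65} (2024), no.~1. We refer to the text of arXiv:2009.09394.

\bibitem[Jec03]{Jec03} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem[Kei63]{Kei63} H.~J. Keisler, \emph{Limit ultrapowers}, Trans. Amer. Math. Soc. \textbf{107} (1963), 382--408.

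\bibitem[PS26]{PS26} N.~L. Poliakov and D.~I. Saveliev, \emph{More on expressibility of satisfiability in submodels and extensions}, 2026. arXiv:2605.02725.

\bibitem[Rab59]{Rab59} M.~O. Rabin, \emph{Arithmetical extensions with prescribed cardinality}, Indag. Math. \textbf{21} (1959), 439--446.

\bibitem[SS18]{SS18} D.~I. Saveliev and I.~B. Shapirovsky, \emph{On modal logics of model-theoretic relations}, 2018. arXiv:1804.09810.

\bibitem[Wo\l26a]{Wol26a} W.~A. Wo\l oszyn, \emph{Modal group theory}, 2026. arXiv:2605.14197.

\bibitem[Wo\l26b]{Wol26b} W.~A. Wo\l oszyn, \emph{The modal theory of linear orders}, 2026. arXiv:2605.14182.

\end{thebibliography}

\end{document}
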